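# A short proof of Salvai's length spectrum theorem for screw motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salvai computed the length spectrum of the constant-pitch sub-Riemannian structure on the frame bundle of a flat or hyperbolic 3-manifold of positive injectivity radius. We give a short proof. The closing condition says that a vector is primitive in a lattice, and the length formula is the invariance of one quadratic form under conjugation. The argument also removes the hypothesis on the injectivity radius.

## 1. Statement and background

Let $M_k$ be the simply connected 3-dimensional space form of curvature $k\in\{0,1,-1\}$, and let $G$ be its group of orientation-preserving isometries. Let $M=\Gamma\backslash M_k$ be a complete oriented manifold. Fix a positive orthonormal frame at a point $o\in M_k$. This identifies the stabilizer of $o$ with $SO(3)$, and the bundle $SO(M)$ of positive orthonormal frames with $\Gamma\backslash G$.

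Write $\hat z v=z\times v$. The Lie algebra $\mathfrak g$ consists of the matrices

$$
(x,z):=\begin{pmatrix}0&-kx^{T}\\ x&\hat z\end{pmatrix},\qquad x,z\in\mathbb R^3,
$$

and its bracket is

$$
[(x,z),(x',z')]=(z\times x'+x\times z',\ z\times z'+k\,x\times x'). \tag{1}
$$

For a moving frame $F(t)=\Gamma g(t)$, the equation $g^{-1}g'=(x,z)$ means that the foot point has velocity $Fx$ and that $\frac{D}{dt}(Fv)=F(z\times v)$ for all $v\in\mathbb R^3$.

Fix $\lambda\in\mathbb R$ with $\Delta:=\lambda^2-k\neq0$, and put

$$
D(x)=(x,\lambda x),\qquad J(y)=(0,y).
$$

The *$\lambda$-screw structure* on $SO(M)$ is induced by the left-invariant distribution $\mathfrak d=D(\mathbb R^3)$, with $\|D(x)\|=|x|$. It is bracket generating, because $[D(x),D(x')]=2\lambda D(x\times x')-\Delta J(x\times x')$.

A *geodesic* is a horizontal curve of constant speed that locally minimizes length. The *length spectrum* is the set of lengths of nonconstant periodic geodesics, each measured over its least period. A periodic Riemannian geodesic of $M$ has *complex length* $\ell+i\theta$ if its length over the least period is $\ell$ and parallel transport once around it is the rotation by $\theta\in[0,2\pi)$ about its velocity. Let $\mathcal{CL}(M)$ be the set of complex lengths.

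**Theorem 1.** *Let $k\in\{0,-1\}$, with $\lambda\ne0$ if $k=0$. The length spectrum of $SO(M)$ consists exactly of the following numbers.*

**(I)** *The numbers $2\pi\sqrt{(m^2-n^2)/\Delta}$, where $m>n\ge1$ are coprime integers.*

**(II)** *The numbers $n\ell$, where $\ell+i\theta\in\mathcal{CL}(M)$ and $\lambda\ell+\theta=2\pi m/n$ for coprime integers $m,n$ with $n\geq1$.*

**(III)** *The numbers*

$$
\sqrt{(nq\ell)^2+\frac{4\pi^2m^2-n^2\bigl(2\pi p-q(\theta+\lambda\ell)\bigr)^2}{\Delta}},
$$

*where $\ell+i\theta\in\mathcal{CL}(M)$ and the integers $m,n,q\ge1$ and $p$ satisfy*

$$
\gcd(p,q)=\gcd(m,n)=1,\qquad 2\pi m>n\,|2\pi p-q(\theta+\lambda\ell)|,
$$

*and, if $k=0$, also $2\pi p\ne q\theta$.*

**(IV)** *If $k=-1$ and $\Gamma$ contains a parabolic element, the numbers $2\pi m/\sqrt\Delta$ for all integers $m\ge1$.*

A parabolic isometry moves some points arbitrarily little, so (IV) is absent when $M$ has positive injectivity radius. In that case Theorem 1 is Salvai's theorem [S, Theorem 4.10]. In particular, closed hyperbolic 3-manifolds with the same complex length spectrum have length isospectral frame bundles.

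The last condition in (III) is Salvai's convention that a Euclidean helix has nonzero angular speed. It is not repeated in the union displayed in [S, Theorem 4.10], but it cannot be dropped (Remark 1).

We also reprove the other main result of that paper, [S, Theorem 3.1]. Its hypothesis is printed there as $\lambda\neq k^2$ and should read $\lambda^2\ne k$, as in the introduction of [S]. A *helix* is a curve of constant speed, curvature $\kappa$ and torsion $\tau$. If $\kappa=0$, we set $\tau=0$ and take as Frenet frame any parallel positive orthonormal frame whose first vector is the unit tangent.

**Theorem 2.** *Let $k\in\{0,1,-1\}$ and $\lambda^2\neq k$. The unit speed geodesics of $SO(M)$ are exactly the curves $F(t)e^{t\hat w}O$, where $F$ is a Frenet frame of a unit speed helix in $M$, $w=(\lambda-\tau,0,-\kappa)$, and $O\in SO(3)$.*

### Previous work

The only earlier proof of the spectrum theorem that I know is Salvai's. It has five steps.

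1. It takes the formula for the geodesics from Hulett, Moas and Salvai [HMS] and converts it to Frenet form.
2. It computes the curvature and torsion of a helix from its radius, its angular speed and the speed of its axis.
3. It classifies periodic helices by adapting a lemma of Carreras and Salvai [CS, Lemma 8].
4. It substitutes these data into a closing equation and solves for the speed of the axis, and hence for the length.
5. It treats circles by a separate computation.

The invariant form $Q$ used below is due to [HMS], where it serves to find the geodesics by the method of [M, Chapter 11]. Two other ideas have precedents. Domokos, Krauel, Pigno, Shanbrom and VanValkenburgh [DKPSV, §4] obtain squared lengths of geodesic loops in $SU(2)$ as differences of squared invariant norms. Colin de Verdière [CdV] organizes the periodic geodesics of a contact structure on $\Gamma\backslash PSL_2(\mathbb R)$ by the Casimir function and the conjugacy classes of $\Gamma$.

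### What is new

The main contribution is the proof of Theorem 1. We normalize the least period to be $1$ and conjugate the generator of the geodesic to a standard screw motion. The length formula is then the equality of two values of $Q$. Families (I) and (III), with their coprimality conditions, both come from listing the primitive vectors of a lattice. No Frenet frames, torsion computation or classification of periodic helices are needed, and there is no system of equations to solve. Family (IV) is an addition to [S].

No result of [S], [HMS] or [CS] is assumed. Besides elementary geometry of space forms, we use only the standard facts about sub-Riemannian extremals stated in §2.

## 2. The invariant form and the geodesics

For $Z=(x,z)\in\mathfrak g$ we always write $y=z-\lambda x$, so that $Z=D(x)+J(y)$. The quadratic forms

$$
I_1(Z)=\langle x,z\rangle,\qquad I_2(Z)=|z|^2+k|x|^2
$$

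are invariant under conjugation by the connected group $G$. Indeed, by (1), $\operatorname{ad}(0,v)$ generates a simultaneous rotation of $x$ and $z$. The operator $\operatorname{ad}(v,0)$ gives $(\dot x,\dot z)=(v\times z,\ k\,v\times x)$, and again $\dot I_1=\dot I_2=0$. Hence

$$
Q(Z):=|x|^2-\frac{|y|^2}{\Delta}=\frac{2\lambda I_1(Z)-I_2(Z)}{\Delta} \tag{2}
$$

is invariant. The first expression shows that $Q$ is nondegenerate, that it restricts to the given metric on $\mathfrak d$, and that $\mathfrak d^\perp=J(\mathbb R^3)$.

We recall the maximum principle and the local minimality of normal extremals, in left-invariant form [ABB, Chapters 3, 4 and 7].

> Let $g(t)$ be a nonconstant horizontal Lipschitz curve of constant speed, and put $U=g^{-1}g'$. A *lift* is a Lipschitz curve $\xi(t)\in\mathfrak g^*$ with $\xi'=\xi\circ\operatorname{ad}U$. It is *normal* if $\xi|_{\mathfrak d}=\langle U,\cdot\rangle$, and *abnormal* if $\xi\ne0$ and $\xi|_{\mathfrak d}=0$. A length minimizer has a normal or an abnormal lift. A curve with a normal lift is a geodesic.

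We write $U=D(u)$ and call $u$ the *control*. A horizontal curve in $G$ or in $\Gamma\backslash G$ is determined by its initial point and its control.

**Lemma 1** (first proved in [HMS])**.** *The nonconstant geodesics of $\Gamma\backslash G$ are exactly the curves*

$$
\gamma_{g,Z}(t)=\Gamma g\,e^{tZ}e^{-tJ(y)},\qquad g\in G,\quad Z=(x,z),\quad x\neq0.
$$

*The control of $\gamma_{g,Z}$ is $u(t)=e^{t\hat y}x$. In particular, its speed is $|x|$.*

*Proof.* The covering $G\to\Gamma\backslash G$ is a local isometry, so we work in $G$. Using the bilinear form of $Q$, write $\xi=Q(P,\cdot)$. By invariance, the lift equation becomes $P'=[P,U]$.

A normal lift has the form $P=D(u)+J(y(t))$. Its equation is

$$
D(u')+J(y')=D(y\times u).
$$

This holds exactly when $y$ is constant and $u(t)=e^{t\hat y}x$ for some $x$.

An abnormal lift has the form $P=J(y(t))\neq0$, with $J(y')=D(y\times u)$. Thus $y$ is constant and $u$ is parallel to $y$, so the curve is $g\,e^{s(t)D(y)}$ for a real function $s$. If the curve minimizes length, then $s$ is monotone, since otherwise the affine function with the same end values gives a shorter curve. Constant speed then makes $u$ constant, which is a special case of the normal form.

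So the control of a geodesic has the form $e^{t\hat y}x$ locally, and hence globally by analyticity. Conversely, every such control has a normal lift. Finally, the left logarithmic derivative of $e^{tZ}e^{-tJ(y)}$ is

$$
\operatorname{Ad}(e^{tJ(y)})\bigl(Z-J(y)\bigr)=D(e^{t\hat y}x).\qquad\square
$$

## 3. Proof of Theorem 1

In this section $k\in\{0,-1\}$, so $\Delta>0$. Put

$$
E(a,b)=(ae_1,be_1),\qquad S(a,b)=\exp E(a,b).
$$

The screw motion $S(a,b)$ translates by $a$ along the axis through $o$ in direction $e_1$, and rotates by $b$ about that axis. The map $S:\mathbb R^2\to G$ is a homomorphism.

We use the classical normal form: *every $Z\in\mathfrak g$ is conjugate to some $E(a,b)$ with $a\ge0$, unless $k=-1$ and $Z$ is parabolic.* For $k=0$, the element $Z$ is the vector field $v\mapsto x+z\times v$. If $z\neq0$, a change of origin removes the component of $x$ orthogonal to $z$, and in either case a rotation then gives $E(a,b)$. For $k=-1$, we have $G\cong PSL_2(\mathbb C)$, and a nonzero traceless $2\times2$ matrix is either diagonalizable (a screw) or nilpotent (parabolic). Conjugation by a half-turn about $e_2$ changes $(a,b)$ to $(-a,-b)$, so we can take $a\ge0$.

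### The lattice

For $h\in G$, the frame $F(s)=\Gamma hS(s,0)$ is parallel along a unit speed geodesic $\alpha_h$ of $M$, and $F(s)e_1=\alpha_h'(s)$. Every unit speed geodesic of $M$ arises in this way. Define

$$
\Lambda_h=\{(a,b)\in\mathbb R^2:\ \Gamma hS(a,b)=\Gamma h\}.
$$

The defining condition reads $F(a)=F(0)S(0,-b)$. It says that $\alpha_h'(a)=\alpha_h'(0)$ and that parallel transport from $0$ to $a$ is the rotation by $-b$. By the definition of complex length,

$$
\Lambda_h=\begin{cases}\mathbb Z(\ell,-\theta)\oplus\mathbb Z(0,2\pi)&\text{if $\alpha_h$ is periodic, of complex length $\ell+i\theta$,}\\ \mathbb Z(0,2\pi)&\text{if $\alpha_h$ is not periodic.}\end{cases} \tag{3}
$$

### The length

**Lemma 2.** *Let $a,b,m$ be real numbers. There is a conjugate $Z=(x,z)$ of $E(a,b)$ with $x\times z\ne0$ and $|y|=2\pi m$ if and only if*

$$
b^2-ka^2>0\qquad\text{and}\qquad 2\pi m>|b-\lambda a|. \tag{4}
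$$

*Every such conjugate satisfies*

$$
|x|^2=a^2+\frac{4\pi^2m^2-(b-\lambda a)^2}{\Delta}. \tag{5}
$$

*Proof.* Equation (5) is the identity $Q(Z)=Q(E(a,b))$.

For existence, consider any conjugate $Z=c^{-1}E(a,b)c$. Then $|x|$ is the speed of the point $c\,o$ under the flow $S(ta,tb)$. Let $r$ be the distance from this point to the axis. The squared speed is $a^2+b^2r^2$ if $k=0$, and $a^2\cosh^2r+b^2\sinh^2r$ if $k=-1$. Put $\rho=r$ or $\rho=\sinh r$, respectively. Together with the invariance of $Q$, this gives

$$
\frac{|y|^2-(b-\lambda a)^2}{\Delta}=|x|^2-a^2=(b^2-ka^2)\rho^2. \tag{6}
$$

The invariance of $I_1$ and $I_2$ gives

$$
\begin{aligned}|x\times z|^2&=|x|^2(b^2+ka^2-k|x|^2)-a^2b^2\\&=(|x|^2-a^2)(b^2-k|x|^2)=(b^2-ka^2)^2\rho^2(1-k\rho^2).\end{aligned}
$$

Since $k\le0$, we have $x\times z\neq0$ exactly when $b^2-ka^2>0$ and $\rho>0$. Every $\rho>0$ occurs for some $c$. So when $b^2-ka^2>0$, equation (6) shows that the possible values of $|y|$ are exactly those greater than $|b-\lambda a|$. $\square$

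### The periodic geodesics

Let $\gamma=\gamma_{g,Z}$. A real number $T$ is a period of $\gamma$ if and only if $\gamma(T)=\gamma(0)$ and $T$ is a period of the control $e^{t\hat y}x$. Note that $x\times y=x\times z$.

**Case 1: $x\times z=0$.** The control is constant. Normalize the speed to $1$, write $x=Re_1$ with $R\in SO(3)$, and put $h=gR$. Then

$$
\gamma(t)=\Gamma hS(t,\lambda t)R^{-1},
$$

and every $h\in G$ occurs. A number $T>0$ is a period exactly when $(T,\lambda T)\in\Lambda_h$. By (3), this means that $\alpha_h$ is periodic, that $T=n\ell$ for an integer $n\ge1$, and that $n(\lambda\ell+\theta)\in2\pi\mathbb Z$. Taking the least such $n$ gives exactly family (II).

From now on, suppose that $x\times z\ne0$, and define the real number $m=|y|/2\pi>0$. The control has period $T$ exactly when $Tm\in\mathbb Z$, and in that case $e^{TJ(y)}=1$. Therefore

$$
T\text{ is a period of }\gamma\iff \Gamma ge^{TZ}=\Gamma g\ \text{ and }\ Tm\in\mathbb Z. \tag{7}
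$$

Rescaling time rescales $Z$. So the remaining lengths are the values of $|x|$ for which the group of periods is exactly $\mathbb Z$.

**Case 2: $x\times z\neq0$ and $Z$ is not parabolic.** Write $Z=c^{-1}E(a,b)c$ with $a\ge0$, and write $g=hc$. The elements $h$ and $c$ range independently over $G$. Condition (7) becomes

$$
T\,(a,b,m)\in\Lambda_h\times\mathbb Z.
$$

Hence the group of periods is $\mathbb Z$ exactly when $(a,b,m)$ is a *primitive* vector of $\Lambda_h\times\mathbb Z$, that is, when its coordinates in a basis are integers with greatest common divisor $1$. By Lemma 2, the lengths in this case are exactly the values of $|x|$ in (5), taken over all $h$ and all primitive vectors with $a\ge0$ that satisfy (4). We list these vectors using (3).

- If $a=0$, then $b=\pm2\pi n$ for an integer $n\geq 0$. Primitivity means that $m$ is an integer coprime to $n$, and (4) means $m>n\ge1$. Formula (5) gives family (I).

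- If $a>0$, then $\alpha_h$ is periodic and $(a,b)=n(q\ell,\ 2\pi p-q\theta)$ for integers $n,q\ge1$ and $p$ with $\gcd(p,q)=1$. Primitivity again means that $m$ is an integer coprime to $n$. The first inequality in (4) is automatic if $k=-1$, and says $2\pi p\ne q\theta$ if $k=0$. The second says $2\pi m>n|2\pi p-q(\theta+\lambda\ell)|$. Formula (5) gives family (III).

**Case 3: $x\times z\ne0$ and $Z$ is parabolic.** If $\gamma$ has period $1$, then by (7) the parabolic element $ge^Zg^{-1}$ lies in $\Gamma$. This is impossible when the injectivity radius is positive, so Salvai's theorem is now proved.

For general $M$, note that a parabolic $Z$ is conjugate to $2Z$, so $I_1(Z)=I_2(Z)=Q(Z)=0$. Thus $x$ and $z$ are orthogonal and have the same nonzero length, which makes $x\times z\ne0$ automatic. Also $|x|=|y|/\sqrt\Delta=2\pi m/\sqrt\Delta$. If $1$ is a period, then $m$ is an integer by (7), so the length belongs to (IV).

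Conversely, suppose that $\Gamma$ contains a parabolic element $e^X$, and let $m\ge1$ be an integer. Since $\Gamma$ is discrete, we can scale $X$ so that $e^{TX}\in\Gamma$ exactly when $T\in\mathbb Z$. In suitable upper half-space coordinates, the flow of $X$ is $(\zeta,s)\mapsto(\zeta+t,s)$. Its speed $1/s$ takes every positive value. Choose $g$ so that the speed at $g\,o$ is $2\pi m/\sqrt\Delta$, and put $Z=g^{-1}Xg$. Then $|x|=2\pi m/\sqrt\Delta$ and $|y|=2\pi m$. By (7), the group of periods of $\gamma_{g,Z}$ is $\mathbb Z$. So every number in (IV) occurs. $\blacksquare$

## 4. Proof of Theorem 2

Put $Z_0=(e_1,\ \tau e_1+\kappa e_3)$, so that $Z_0=D(e_1)-J(w)$. A frame $F=\Gamma g(t)$ satisfies the Frenet equations of a unit speed curve with curvature $\kappa$ and torsion $\tau$ exactly when $g^{-1}g'=Z_0$. The Frenet frames of unit speed helices are therefore the curves $\Gamma ge^{tZ_0}$, and the curves in the statement are

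$$
\gamma_{g,Z_0}(t)\,O=\gamma_{gO,\;O^{-1}Z_0O}(t).
$$

By Lemma 1, they are unit speed geodesics.

Conjugation by $O$ rotates both components of $Z_0$ simultaneously. So $O^{-1}Z_0O$ ranges over all $(x,z)$ with $|x|=1$ and either $x\times z\ne0$ or $z=0$. Any other $z$ is parallel to $x$ and gives the same constant control as $z=0$. By Lemma 1, all unit speed geodesics are obtained. $\blacksquare$

## 5. Remarks

**Remark 1 (the flat restriction is necessary).** Take $M=\mathbb R^3/\mathbb Ze_1$ and $\lambda=1$, so that $\mathcal{CL}(M)=\{1\}$ and $\Delta=1$. The numbers in (I) are at least $2\pi\sqrt3$, and (II) is empty. The square of the expression in (III) is

$$
4\pi^2(m^2-n^2p^2)+4\pi n^2pq.
$$

Since $\pi$ is irrational, this can equal $4\pi^2$ only if $p=0$, which the condition $2\pi p\neq q\theta$ excludes. So $2\pi$ is not a length. However, $(q,p,n,m)=(1,0,1,1)$ satisfies all the other conditions in (III) and gives the value $2\pi$.

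**Remark 2 (the radii).** A helix of type $(\ell+i\theta,q,p)$ and radius $r$, in the sense of [S], is the foot curve of a geodesic from Case 2 with $(a,b)$ a positive multiple of $(q\ell,2\pi p-q\theta)$. By Theorem 2, the geodesics over this helix differ only by a constant right factor in $SO(3)$. By Case 2 and (6), they are periodic exactly when

$$
\rho^2=\frac{4\pi^2m^2-n^2\bigl(2\pi p-q(\theta+\lambda\ell)\bigr)^2}{n^2\Delta\,\bigl((2\pi p-q\theta)^2-kq^2\ell^2\bigr)}
$$

for some coprime integers $m,n\ge1$. Here $\rho=r$ if $k=0$, and $\rho=\sinh r$ if $k=-1$. This recovers [S, Theorem 4.9], whose displayed formula for $r$ omits a square root.

**Remark 3 (free homotopy classes).** Salvai leaves open the determination of the free homotopy classes of the geodesics in (III). They can be read off from Case 2.

Let $\widetilde G\to G$ be the universal covering, with kernel $\{1,\varepsilon\}$. Then $\pi_1(SO(M))$ is the preimage $\widetilde\Gamma$ of $\Gamma$. Put

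$$
\delta=\exp_{\widetilde G}\bigl(\operatorname{Ad}(h)E(\ell,-\theta)\bigr)\in\widetilde\Gamma.
$$

A full turn about any axis lifts to the central element $\varepsilon$. So the lift of $hS(ta,tb)\,c\,e^{-tJ(y)}$ to $\widetilde G$ satisfies $\tilde\gamma(1)=\delta^{nq}\varepsilon^{np+m}\tilde\gamma(0)$. The free homotopy class of $\gamma$ is therefore the conjugacy class of $\delta^{nq}\varepsilon^{np+m}$ in $\widetilde\Gamma$.
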